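\documentclass{article}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator*{\res}{res}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\bl}{\mathbf{l}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}

\title{Fermionic Basis at the Free Fermion Point:\\ Excited States and All Levels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the conformal limit of the six-vertex model at the free fermion point, $c=-2$, with unequal twists and arbitrary particle--hole excitations at both ends of the cylinder. We solve the equation for the master function and obtain $\omega(\lambda,\mu)$ in Christoffel--Darboux form. We then construct the fermionic basis of the Virasoro Verma module explicitly at every level, including the integrals of motion, and prove that its three-point functions are given by the conjectured determinants. Adler and Boos had computed $\omega$ for ground states and identified the basis up to level 4.
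\end{abstract}

\section{Introduction}

The fermionic basis of \cite{HGS2,HGS3} expresses expectation values in the six-vertex model through two functions, $\rho$ and $\omega$. Boos, Jimbo, Miwa and Smirnov \cite{HGS4} conjectured that in the conformal limit it becomes a basis of the Virasoro Verma module. Modulo integrals of motion, this basis was matched with Virasoro descendants at low levels in \cite{HGS4,Boos,NS}. Particle--hole excitations were studied for equal twists in \cite{Boos,AB2}.

The integrals of motion contribute when the two boundary states differ, and much less is known in that case. Boos and Smirnov \cite{BS} proposed formulas up to level 4 on the basis of reflection relations. Adler and Boos \cite{AB} solved the equation for the master function at the free fermion point with ground states at both ends. They found the asymptotic coefficients of $\omega$ as triple sums and identified the fermionic descendants at levels 2 and 4. Higher levels require excited boundary states, which they left for future work.

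In this paper we prove the conjectured determinant formula at the free fermion point, at all levels and for excited boundary states.

We first recall the statement. Let $\nu=1/2$, so that $q=e^{\ii\pi\nu}=\ii$ and $c=-2$. On the cylinder $\C/2\pi\ii\Z$ we place at $z=0$ the Verma module $V_\alpha$, generated from $\phi_\alpha$ by the local Virasoro generators $\bl_n$. Two further Verma modules sit at $z=\pm\infty$. The three dimensions are
\begin{equation}
\Delta_\alpha=\frac{\alpha(\alpha-2)}8,\qquad \Delta_+=\frac{\kappa^2-1}8,\qquad \Delta_-=\frac{\kappa'^2-1}8 .
\end{equation}
Throughout the paper $\alpha,\kappa,\kappa'\notin\Z$, so the modules are irreducible. The Ward identities determine the three-point function up to a common factor. For eigenvectors $|S\rangle$, $|S'\rangle$ of the local integrals of motion at $z=+\infty$, $z=-\infty$, and for $v\in V_\alpha$, we write
\begin{equation}
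N_{S,S'}=\langle S'|\phi_\alpha(0)|S\rangle,\qquad \langle v\rangle=N_{S,S'}^{-1}\,\langle S'|v(0)|S\rangle .
\end{equation}
The six-vertex model assigns to the same pair of states the functions $\rho$ and $\omega$, with an expansion
\begin{equation}\label{omegaij}
\omega(\lambda,\mu)\simeq\sqrt{\rho(\lambda)\rho(\mu)}\sum_{i,j\ \mathrm{odd}}\omega_{i,j}\,\lambda^{-2i}\mu^{-2j}.
\end{equation}
The conjecture asks for a basis of $V_\alpha$, independent of the boundary data, such that
\begin{equation}\label{conj}
\big\langle\boldsymbol\tau^*(\lambda_1)\cdots\boldsymbol\tau^*(\lambda_n)\,
\boldsymbol\beta^*_{i_1}\cdots\boldsymbol\beta^*_{i_r}\boldsymbol\gamma^*_{j_r}\cdots\boldsymbol\gamma^*_{j_1}\phi_\alpha\big\rangle
=\prod_{k=1}^n\rho(\lambda_k)\;\det(\omega_{i_k,j_l})_{k,l=1}^r .
\end{equation}
Here $\log\boldsymbol\tau^*$ generates the integrals of motion. As in \cite{AB}, we define $\omega$ by the continuum equation for the master function of \cite{BG}. Convergence of the lattice quantities is not addressed.

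Section~\ref{sec:master} solves that equation for excited states. Section~\ref{sec:basis} contains the main result, Theorem~\ref{main}, which gives the vectors in \eqref{conj} as minors of an explicit matrix of commuting operators. Section~\ref{sec:compare} compares with \cite{AB} and proves an observation left unproved there. The longer proofs are in the appendices.

Several ingredients come from elsewhere. We use symplectic fermions \cite{Kausch} and the bilinear form of the integrals of motion at $c=-2$ \cite{DMS}; see \cite{MR} for the spectrum and the ODE/IM correspondence at this point. The Gaussian nature of the $c=-2$ vertex operators and their relation to the hypergeometric equation are due to Bershtein, Grigorev and Shchechkin \cite{BGS}, following the $c=1$ construction of \cite{GM}. We rederive the version we need. The master equation is treated as a discrete Riemann--Hilbert problem in the spirit of \cite{Bor}. The new steps are to solve it by Laplace transforms of the functions that define the vertex operator, and to deduce \eqref{conj} from this.

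\section{The master function and a hypergeometric equation}\label{sec:master}

\subsection{Bethe roots and boundary states}

We use the notation
\[
a=\frac\alpha2,\quad x=\pi\lambda^2,\quad y=\pi\mu^2,\quad \kappa_\pm=\frac{\kappa\pm\kappa'}2,\quad
\delta=\Delta_+-\Delta_-=\frac{\kappa_+\kappa_-}2,\quad \Sigma=\kappa_+^2+\kappa_-^2 ,
\]
and regard functions of $\lambda,\mu$ as functions of $x,y$. For every state the auxiliary function is $\mathfrak a(x)=e^{2\pi\ii x-\ii\pi\kappa}$. The Bethe roots therefore form a subset $S$ of $\frac{1+\kappa}2+\Z$. The ground state has $S_0=\frac{1+\kappa}2+\Z_{\ge0}$. An excited state is obtained by replacing finitely many roots by the same number of other lattice points. Put
\[
X=S\cup\{-p:\ p\in\tfrac{1+\kappa}2+\Z,\ p\notin S\},\qquad D=X_0\setminus X,
\]
where $X_0=\{\frac{1\pm\kappa}2+n:n\ge0\}$ corresponds to $S_0$. Then $X$ is obtained from $X_0$ by reversing the signs of the elements of $D$, and $|D|$ is twice the number of particle--hole pairs. Primes denote the same objects for $\kappa'$.

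The TQ-relation reads $T(x)A(x)=2\cos\pi(x-\frac\kappa2)\,A(-x)$, where $A$ has zeros $S$. It gives
\begin{equation}\label{rho}
T_S(x)=\frac{2\pi}{\Gamma(x+\frac{1+\kappa}2)\Gamma(x+\frac{1-\kappa}2)}\prod_{p\in D}\frac{x-p}{x+p},\qquad
\rho(x)=\frac{T_{S'}(x)}{T_S(x)} .
\end{equation}
The zeros of $T_S$ form the set $-X$, which is disjoint from $S$. We write $\rho_0$ for the ground state ratio and $\theta=\frac12\log\rho$. In formal identities, $\rho$ and $\theta$ stand for their Stirling series.

To describe the eigenvectors, take a local coordinate $u$ and a number $b$ with $2b\notin\Z$. Let
\[
\sH(b)=u^{b}\C((u))\oplus u^{-b}\C((u)),\qquad \sH^+(b)=u^b\C[[u]]\oplus u^{1-b}\C[[u]].
\]
The form $(f,g)=\res\,(df\wedge g)$, where $f\wedge g=f_+g_--f_-g_+$, is symmetric and nondegenerate on $\sH(b)$. Symplectic fermions are operators $\chi[f]$ with $\{\chi[f],\chi[g]\}=(f,g)$. Their Fock space $\mathcal F(b)$ is generated by a vacuum killed by $\chi[\sH^+(b)]$. It carries a Virasoro action with $c=-2$, vacuum dimension $b(b-1)/2$, and $[L_n,\chi[f]]=-\chi[u^{n+1}\partial_uf]$ \cite{Kausch}. Its neutral part has the character of the irreducible Verma module, and so coincides with it.

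We take $(u,b)=(z,a)$ at $z=0$, $(e^{-z},\frac{1+\kappa}2)$ at $z=+\infty$, and $(e^{z},\frac{1+\kappa'}2)$ at $z=-\infty$. Up to normalisation, the integral of motion of spin $2n-1$ is the bilinear acting on $\chi[f]$ through $f\mapsto\partial_z^{2n-1}f$ \cite{DMS}. The eigenvector $|S\rangle$ is the occupation number state killed by the modes $u^p$ with $p\in X$. These vectors form a basis of the Verma module.

\subsection{The differential equation}

For $2b\notin\Z$ put
\begin{equation}\label{hb}
h_b(z)=\frac{e^{-\frac{1+\kappa}2z}(1-e^{-z})^{b-1}}{\Gamma(b)}\,{}_2F_1(b+\kappa_+,b+\kappa_-;2b;1-e^{-z}).
\end{equation}
The function $2\sinh(z/2)\,h_b$ is a solution of
\begin{equation}\label{ode}
\partial^2 f=V_bf,\qquad V_b=\frac{b(b-1)}{4\sinh^2(z/2)}+\delta\coth\frac z2+\frac\Sigma4 ,
\end{equation}
where $\partial=\partial_z$. This equation admits the classical factorisation \cite{IH}. With $\mathsf w=\frac b2\coth\frac z2+\frac\delta b$,
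\[
V_b=\mathsf w^2+\mathsf w'+\epsilon,\quad V_{b+1}=\mathsf w^2-\mathsf w'+\epsilon,\quad
\epsilon=-\frac{4b^2-1}{b^2}B_b,\quad B_b=\frac{(b^2-\kappa_+^2)(b^2-\kappa_-^2)}{4(4b^2-1)}.
\]
Comparing leading terms at $z=0$, we get
\begin{equation}\label{ladder}
\cD_bh_b=h_{b-1},\qquad \cD_{1-b}h_b=-B_bh_{b+1},\qquad
\cD_b=\frac{(b-1)\partial+\frac{b(b-1)}2\coth\frac z2+\delta}{2b-1}.
\end{equation}
Note that $\cD_b+\cD_{1-b}=\partial$.

Let $h=(h_a,h_{1-a})$, and define
\[
\cA=\C[e^{\pm z},(1-e^{-z})^{-1}],\qquad \cM=\cA h\oplus\cA h',\qquad \cW=\cM+\C\,\partial^{-1}\cD_ah .
\]
Here $\partial^{-1}$ is termwise integration of the local expansions. Since $V_a=V_{1-a}$, we have $\partial\cW\subset\cM$. Let $W\subset\cW$ consist of the elements whose expansions contain only $e^{-pz}$ with $p\in X$ at $+\infty$, and only $e^{pz}$ with $p\in X'$ at $-\infty$. No condition is imposed at $z=0$, and we identify elements of $W$ with their expansions there.

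The formal Laplace transform $z^r\mapsto\Gamma(r+1)x^{-r-1}$ sends $f\in\sH(a)$ to a pair $(x^{-a}f^1(x),\,x^{a-1}f^2(x))$. We identify $f$ with the column $(f^1,f^2)\in\C((x^{-1}))^2$. Then $\partial$ becomes multiplication by $x$.

\begin{lemma}\label{lem:G}
Let $N_{S,S'}\ne0$. There is a unique matrix $g(x)=1+O(x^{-1})$ such that $W=g\,\C[x]^2$. Moreover
\begin{equation}\label{gG}
g(x)=\sqrt{\rho(x)}\,G(x),\qquad G(-x)=G(x),\qquad\det G=1 .
\end{equation}
\end{lemma}

The proof is in Appendix~\ref{app:gauss}. We denote the columns of $g$ by $w_1,w_2\in W$ and put
\begin{equation}\label{K}
K(x,y)=G_{11}(x)G_{22}(y)-G_{12}(x)G_{21}(y).
\end{equation}

\subsection{Solution of the master equation}

The master function is determined by residue conditions at the Bethe roots \cite{BG}. Following \cite{AB}, write
\begin{equation}\label{Phi}
\Phi=\frac{x^ay^{1-a}}\pi\sum_{p\in S}\frac{R_p}{x-p}
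+\frac{\ii}{2\sin\pi a}\left(\frac{x^ay^{1-a}}{x+y}+\frac{\cos\pi a}2\,\frac{x-y}{x+y}\right).
\end{equation}
The second term is the value of the principal value integral that defines $\Delta_\lambda^{-1}\psi$ in \cite[App.~C]{AB}. The residue conditions become
\begin{equation}\label{master}
\rho(p)R_p+\frac{\sin\pi a}\pi\sum_{p'\in S}\frac{R_{p'}}{p+p'}=\frac1{2\ii(p-y)},\qquad p\in S.
\end{equation}
For ground states this is the system solved in \cite{AB}. For excited states we impose it at the excited Bethe roots, with $\rho$ from \eqref{rho}. Finally,
\begin{equation}
\omega=H_\lambda H_\mu\Phi,\qquad
H_\lambda f=\frac{\mathfrak a\,f(q\lambda)+f(q^{-1}\lambda)}{1+\mathfrak a}-\rho\,f(\lambda).
\end{equation}

Gauss' connection formula gives
\begin{equation}\label{kb}
k_a(z):=e^{-\frac{1+\kappa}2z}(1-e^{-z})^{a-1}{}_2F_1(a+\kappa_+,a+\kappa_-;1+\kappa;e^{-z})=c_1h_a+c_2h_{1-a},
\end{equation}
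where
\[
c_1=\frac{\Gamma(a)\Gamma(1+\kappa)\Gamma(1-2a)}{\Gamma(1-a+\kappa_+)\Gamma(1-a+\kappa_-)},\qquad c_2=c_1|_{a\to1-a}.
\]
Put $\ell(f)=c_1f_++c_2f_-$ and
\begin{equation}\label{F}
F_i(x)=\int_0^\infty e^{-xz}\,\ell(w_i')\,dz,\qquad i=1,2 .
\end{equation}
We take the finite part at $z=0$ and continue meromorphically in $x$.

\begin{proposition}\label{prop:master}
Let $0<\operatorname{Re}\alpha<2$, $c_1c_2\ne0$ and $N_{S,S'}\neq0$. For $y\notin\pm S$ the system \eqref{master} has exactly one solution in $\ell^2(S)$, and
\begin{equation}\label{Phisol}
\Phi=\frac{\ii}{2\sin\pi a}\left(x^ay^{1-a}\,\frac{F_2(-x)F_1(-y)-F_1(-x)F_2(-y)}{c_1c_2\cos\pi a\;(x^2-y^2)}+\frac{\cos\pi a}2\,\frac{x-y}{x+y}\right).
\end{equation}
As $x,y\to\infty$ in closed sectors that avoid the negative axis,
\begin{equation}\label{omegaCD}
\frac{\omega}{\sqrt{\rho(x)\rho(y)}}\simeq\ii\cot\pi a\;
\frac{2xy\big(K(x,y)-\cosh\theta(x)\cosh\theta(y)\big)+(x^2+y^2)\sinh\theta(x)\sinh\theta(y)}{x^2-y^2}.
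\end{equation}
\end{proposition}

The proof is in Appendix~\ref{app:master}. It shows that $(x^2-y^2)\,\omega$ is a finite sum of products of a function of $x$ and a function of $y$. Formula \eqref{omegaCD} is obtained by expanding each factor, so it also holds as an iterated expansion. Its right-hand side has the form \eqref{omegaij}. By \eqref{Kexp} below, the coefficients of $K$ are rational in $\alpha,\kappa,\kappa'$. When $c_1c_2=0$, or $\alpha$ lies outside the strip, we define $\omega_{i,j}$ by this analytic continuation.

It remains to compute $G$. Define the series $\Psi_b=1+O(x^{-1})$ by
\begin{equation}\label{Psi}
\Psi_b(x)=\frac{x^b}{\sqrt{\rho_0(x)}}\,\frac{\Gamma(x+\frac{1+\kappa}2)}{\Gamma(x+\frac{1+\kappa}2+b)}\,
{}_3F_2\!\left(\begin{matrix}b,\ b+\kappa_+,\ b+\kappa_-\\ 2b,\ x+\frac{1+\kappa}2+b\end{matrix};1\right),
\end{equation}
expanded termwise at large $x$. For $p=\frac{1+\kappa}2+n\in D$ define the row $r_p=(e_n(a),-e_n(1-a))$, where
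\[
\sum_{n\ge0}e_n(b)u^n=(1-b+\kappa_+)(1-b+\kappa_-)\,(1-u)^{b-2}\,{}_2F_1(b-1+\kappa_+,b-1+\kappa_-;1+\kappa;u).
\]
For $p=\frac{1-\kappa}2+n\in D$ replace $(\kappa,\kappa')$ by $(-\kappa,\kappa')$ in this definition. For $p=\frac{1\pm\kappa'}2+n\in D'$ replace it by $(\pm\kappa',\kappa)$.

\begin{proposition}\label{prop:explicit}
For ground states, $G$ equals
\begin{equation}\label{G0}
G_0=\begin{pmatrix}\Psi_{a-1}&-B_a\,x^{-2}\Psi_{a+1}\\-B_{1-a}\,x^{-2}\Psi_{2-a}&\Psi_{-a}\end{pmatrix}.
\end{equation}
Suppose that $S$ and $S'$ have $d$ particle--hole pairs in total, $N_{S,S'}\ne0$, and $D\cap D'=\emptyset$. Then
\begin{equation}\label{Gexc}
G(x)=G_0(x)\,M(x^2)\prod_{p\in D\cup D'}(x^2-p^2)^{-1/2},
\end{equation}
where $M$ is the unique monic $2\times2$ matrix polynomial of degree $d$ with $r_pM(p^2)=0$ for all $p\in D\cup D'$.
\end{proposition}

This is proved in Appendix~\ref{app:explicit}. If $D\cap D'\neq\emptyset$, the kernel $K$ is obtained as a limit in $\kappa'$.

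\section{The fermionic basis and its three-point functions}\label{sec:basis}

At $z=0$ we normalise the fermion modes as
\[
\psi_n=\frac{\chi[(z^{a-1-n},0)]}{\Gamma(a-n)},\qquad \psi^*_n=\Gamma(a+n)\,\chi[(0,z^{-a-n})].
\]
Then $\{\psi_n,\psi_m^*\}=\delta_{n+m,-1}$, and the modes with negative index kill $\phi_\alpha$. The operators
\begin{equation}
P_k=\sum_{n\in\Z}\psi^*_n\psi_{k-1-n},\qquad k\ge1,
\end{equation}
commute with each other and raise the level by $k$. By the boson--fermion correspondence \cite{MJD},
\[
V_\alpha=\C[P_1,P_2,\dots]\,\phi_\alpha,
\]
and the $P_k$ act freely. For odd $k$ we have $[P_k,\chi[f]]=-\chi[\partial^kf]$. So the odd $P_k$ are the local integrals of motion, and $P_1=\bl_{-1}$. Put
\[
\Theta(x)=\sum_{k\ \mathrm{odd}}\frac{P_k}{kx^k},\qquad E(x)=\exp\sum_{k\ \mathrm{even}}\frac{P_k}{kx^k}.
\]
Define polynomials $\Omega_{i,j}\in\C[P_1,P_2,\dots]$ by
\begin{equation}\label{Omega}
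\sum_{i,j\ \mathrm{odd}}\frac{\Omega_{i,j}}{\lambda^{2i}\mu^{2j}}=\ii\cot\pi a\;
\frac{2xy\Big(\frac{E(x)}{E(y)}-\cosh\Theta(x)\cosh\Theta(y)\Big)+(x^2+y^2)\sinh\Theta(x)\sinh\Theta(y)}{x^2-y^2}.
\end{equation}
The numerator is odd in each variable and vanishes at $x=\pm y$, so the quotient has the stated form.

\begin{theorem}\label{main}
Let $\alpha,\kappa,\kappa'\notin\Z$. Put $\boldsymbol\tau^*=e^{2\Theta}$. For odd positive $i_1<\dots<i_r$ and $j_1<\dots<j_r$, put
\begin{equation}\label{basis}
\boldsymbol\beta^*_{i_1}\cdots\boldsymbol\beta^*_{i_r}\boldsymbol\gamma^*_{j_r}\cdots\boldsymbol\gamma^*_{j_1}\phi_\alpha
=\det(\Omega_{i_k,j_l})_{k,l=1}^r\,\phi_\alpha .
\end{equation}
\begin{enumerate}
\item[(i)] These vectors, multiplied by monomials in $P_1,P_3,\dots$, form a basis of $V_\alpha$.
\item[(ii)] The determinant formula \eqref{conj} holds for every pair $S,S'$ with $N_{S,S'}\neq0$.
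\item[(iii)] Outside a countable union of hypersurfaces in the space of $(\alpha,\kappa,\kappa')$, all $N_{S,S'}$ are nonzero. There the vectors \eqref{basis} are the only ones that satisfy \eqref{conj}.
\end{enumerate}
\end{theorem}

The proof is in Appendix~\ref{app:main}. It includes the identity
\begin{equation}\label{Kexp}
K(x,y)=\big\langle E(x)E(y)^{-1}\phi_\alpha\big\rangle .
\end{equation}

Let $\mathsf s_Y$ be the Schur function of a Young diagram $Y$ with power sums $P_2/2,P_4/2,\dots$. The generating function of hooks \cite{Mac} turns \eqref{Omega} into
\begin{equation}\label{hook}
\Omega_{2m+1,2n+1}=\frac{\ii\cot\pi a}{\pi^{2m+2n+2}}\Big(2(-1)^{n+1}\mathsf s_{(m|n)}+Z_{m,n}\Big),
\end{equation}
where $(m|n)$ is Frobenius notation. The term $Z_{m,n}$ comes from setting $E=1$ in \eqref{Omega} and involves only the integrals of motion. For example,
\begin{gather*}
\Omega_{1,1}=-\frac{\ii\cot\pi a}{\pi^2}P_2,\qquad
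\Omega_{3,3}=\frac{\ii\cot\pi a}{\pi^6}\Big(\frac{P_2^3}{12}-\frac{P_6}3\Big),\\
\Omega_{1,3}=\frac{\ii\cot\pi a}{\pi^4}\Big(\frac{P_2^2}4-\frac{P_4}2+\frac{P_1^4}{12}-\frac{P_1P_3}3\Big).
\end{gather*}

\subsection{Passing to Virasoro generators}

The relation $[\bl_n,\chi[f]]=-\chi[z^{n+1}f']$ gives, for $k\geq1$,
\begin{equation}
\bl_{-k}=\sum_{m\in\Z}\frac{\Gamma(a+m+1)}{\Gamma(a+m+k)}\,\psi^*_{m+k}\psi_{-m-1}.
\end{equation}
Let $s_Y$ be the Schur function with power sums $P_1,P_2,\dots$. Then
\begin{equation}\label{strip}
\bl_{-k}\,s_Y\phi_\alpha=\sum_{Y'}(-1)^{\operatorname{ht}(Y'/Y)}\ {\prod_{\square\in Y'/Y}}'\frac1{a+\operatorname{ct}(\square)}\ s_{Y'}\phi_\alpha .
\end{equation}
The sum is over border strips $Y'/Y$ of size $k$. Here $\operatorname{ct}$ is the content of a box, and the product omits the box of largest content. Formulas \eqref{basis} and \eqref{strip} express the fermionic basis and the Virasoro basis in the same polynomial ring. They therefore give the transition matrix at any level, with no reference to boundary states.

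\section{Comparison with earlier results}\label{sec:compare}

\subsection{Ground states}

At level 2, formula \eqref{strip} gives $\bl_{-2}\phi_\alpha=\big(s_{(2)}/a-s_{(1,1)}/(a-1)\big)\phi_\alpha$. Hence
\begin{equation}\label{P2}
P_2\phi_\alpha=\frac{\alpha(\alpha-2)}{2(\alpha-1)}\Big(\bl_{-2}+\frac2{\alpha(\alpha-2)}\,\bl_{-1}^2\Big)\phi_\alpha .
\end{equation}
The coefficient of $\bl_{-1}^2$ in the bracket is the one found in \cite{AB}.

By Lemma~\ref{lem:G} and \eqref{G0}, $\Psi_b$ is even. Write $\Psi_b=\sum_n\mathsf g_n(b)x^{-2n}$, with $\mathsf g_{-1}=0$. The coefficients of $K=\sum K_{k,l}x^{-2k}y^{-2l}$ are
\[
K_{k,l}=\mathsf g_k(a-1)\,\mathsf g_l(-a)-B_aB_{1-a}\,\mathsf g_{k-1}(a+1)\,\mathsf g_{l-1}(2-a).
\]
Division by $x^2-y^2$ in \eqref{omegaCD} gives a single sum in place of the triple sum of \cite{AB}:
\begin{equation}
\omega_{2m+1,2n+1}=\frac{\ii\cot\pi a}{\pi^{2m+2n+2}}\Big(\langle Z_{m,n}\phi_\alpha\rangle-2\sum_{l=0}^nK_{m+1+l,\,n-l}\Big).
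\end{equation}
The rational functions $\mathsf g_n$ are determined by
\begin{equation}\label{rec}
\mathsf g_n(b-1)-\mathsf g_n(b)=B_b\,\mathsf g_{n-1}(b+1),\qquad \Psi_0=\cosh\theta .
\end{equation}
The first relation is the Laplace transform of $h_b'=h_{b-1}-B_bh_{b+1}$. The second follows from Gauss' summation, since the ${}_3F_2$ in \eqref{Psi} tends to $(1+\rho_0)/2$ as $b\to0$. In particular
\[
\mathsf g_1(b)=\frac{12\delta^2+3b(b+1)\Sigma-b(b+1)(b^2+b+1)}{24(2b+1)},
\]
and therefore
\[
\omega_{1,1}=\frac{\ii\cot\pi a}{192\pi^2(\alpha-1)}\Big(\alpha(\alpha-2)(\alpha^2-2\alpha+4)-12\alpha(\alpha-2)\Sigma-48\kappa_+^2\kappa_-^2\Big).
\]
This agrees with \cite[App.~D]{AB}. At level 4 we obtain
\[
\omega_{1,3}=\frac{\ii\cot\pi a}{\pi^4}\Big(2\,\mathsf g_2(-a)+\frac{\delta^4-\delta^2(\Sigma-1)}{12}\Big).
\]
Equating this with the value of $\omega_{1,3}$ listed there gives an expression for $\mathsf g_2$. Substitution shows that it satisfies both conditions \eqref{rec}, so these results agree as well.

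\subsection{The first excited state}

Take $|S\rangle=L_{-1}|\Delta_+\rangle$ and the ground state at the other end. Then $D=\{\frac{1\pm\kappa}2\}$, and the two rows are
\[
\big((1-a\pm\kappa_+)(1-a\pm\kappa_-),\ -(a\pm\kappa_+)(a\pm\kappa_-)\big).
\]
Their determinant is proportional to $N_{S,S'}=\delta+\Delta_\alpha$. Solving for $M$ and using \eqref{Kexp}, we find that $\langle P_2\phi_\alpha\rangle$ exceeds its ground state value by
\[
\frac{2(\delta+\Delta_\alpha)^2+\delta+\kappa^2\Delta_\alpha}{(\alpha-1)(\delta+\Delta_\alpha)} .
\]
Independently, the Ward identities show that $\langle\bl_{-2}\phi_\alpha\rangle$ increases by $\frac12+2\Delta_+/(\delta+\Delta_\alpha)$ and $\langle\bl_{-1}^2\phi_\alpha\rangle$ by $2\delta+1$. Inserting these into \eqref{P2} gives the same value.

\subsection{Even Virasoro descendants}

Adler and Boos observed up to level 8 that, for even descendants, unequal twists enter only through the replacement $\kappa^2\to\kappa_+^2+\kappa_-^2$ \cite[Sec.~5]{AB}. Since $\kappa^2+\kappa'^2=2(\kappa_+^2+\kappa_-^2)$, this is a consequence of the following statement.

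\begin{proposition}
For any central charge and primary boundary states, $\langle\bl_{-2m_1}\cdots\bl_{-2m_k}\phi_\alpha\rangle$ is a polynomial in $c$, $\Delta_\alpha$ and $\Delta_++\Delta_-$.
\end{proposition}

\begin{proof}
The function $(\frac12\coth\frac z2)^{2m-1}=z^{1-2m}+\sum_{n>-m}v_nz^{2n+1}$ is odd and tends to $\pm2^{1-2m}$ at $\pm\infty$. The Ward identity for the corresponding vector field is
\[
\Big\langle\Big(\bl_{-2m}+\sum_{n>-m}v_n\bl_{2n}\Big)v\Big\rangle=2^{1-2m}\Big(\Delta_++\Delta_--\frac c{12}\Big)\langle v\rangle .
\]
The span of the even descendants is stable under every $\bl_{2n}$, with coefficients polynomial in $c$ and $\Delta_\alpha$. The claim follows by induction on the level.
\end{proof}

\section{Conclusions and discussion}

At $c=-2$ the fermionic basis is given at all levels by \eqref{basis}, and its three-point functions are determined by a single $2\times2$ matrix $G$. For ground states the entries of $G$ are ${}_3F_2$ series. A state with $d$ particle--hole pairs changes $G$ by a matrix polynomial of degree $d$ in $x^2$ and a scalar factor. The operators $\boldsymbol\beta^*,\boldsymbol\gamma^*$ are not the symplectic fermions. They arise from fermionising the even charges $P_2,P_4,\dots$, with a correction that depends on the integrals of motion.

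We have not treated integer values of $\alpha,\kappa,\kappa'$, where the Verma modules are reducible, or the passage from the lattice to \eqref{master}. The method also relies on the Gaussian form of the three-point function, so it does not establish the formulas of \cite{BS} for other values of $\nu$.

\appendix

\section{The three-point functional and the proof of Lemma \ref{lem:G}}\label{app:gauss}

Let $\sH$ be the orthogonal sum of the three spaces $\sH(b)$, and let $\sH^+$ be the sum of the $\sH^+(b)$. Continue $h$ to both ends of the cylinder. After a constant $SL_2$ change of frame, its components are Frobenius solutions with exponents $\frac{1\pm\kappa}2$, respectively $\frac{1\pm\kappa'}2$. Thus $\cW\subset\sH$.

\paragraph{An isotropic complement.} We claim that $\cW$ is isotropic and that $\sH=\cW\oplus\sH^+$.

The Wronskian $h\wedge h'$ is a nonzero multiple of $\sinh^{-2}(z/2)$, so $\cM\wedge\cM\subset\cA$. By the residue theorem, $\cM$ is orthogonal to $\partial^{-1}\cM\supset\cW$. Put $\tilde f=\partial^{-1}\cD_ah$. At the two ends $\tilde f$ lies in $\sH^+(b)$. At $z=0$, by \eqref{ladder},
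\[
\tilde f=\big(z^{a-1}/\Gamma(a)+\dots,\ O(z^{2-a})\big).
\]
Hence $(\tilde f,\tilde f)=0$, and $\cW$ is isotropic.

At each puncture, $h$ and $h'$ form a basis of $\sH(b)$ over $\C((u))$. At the ends they generate $\sH^+(b)$ over $\C[[u]]$. At $z=0$ the generators of $\sH^+(a)$ are $zh$ and $z^2h'$. The cohomology of $\mathcal O(-1)\oplus\mathcal O(-2)$ on the sphere therefore gives
\[
\cM\cap\sH^+=0,\qquad \dim\sH/(\cM+\sH^+)=1.
\]
The element $\partial^{-1}h\in\sH^+$ is orthogonal to $\cM+\sH^+$, whereas $(\partial^{-1}h,\tilde f)=-\sin(\pi a)/\pi\ne0$. So $\tilde f\notin\cM+\sH^+$, which proves the claim.

\paragraph{Ward identities.} By the claim, the graded tensor product of the three Fock spaces is freely generated from the vacuum by the exterior algebra of $\cW$. Hence there is a unique functional $\cV$ on it that equals 1 on the vacuum and satisfies $\cV\circ\chi[w]=0$ for all $w\in\cW$.

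For $v\in\cA$, let $L[v]$ be the sum of the three Virasoro operators that represent $v\partial$. We use the flat coordinate $z$ at all punctures, so $L_0$ is shifted by $-c/24$ at the ends. The central terms in $[L[v_1],L[v_2]]$ are proportional to the sum of residues of $v_1'''v_2\,dz$, which vanishes. Since $v\,\partial\cW\subset\cW$, uniqueness gives $\cV\circ L[v]=\epsilon(v)\cV$, and $\epsilon$ vanishes on commutators. With $u=e^{-z}$ we have $[f\partial_u,uf\partial_u]=f^2\partial_u$, and squares span $\cA$. Therefore $\epsilon=0$. Thus $\cV$, restricted to the three Verma modules, is the three-point function.

\paragraph{Fixed boundary states.} Let $\sH^+_{S,S'}\subset\sH$ be the annihilator of $\Xi=|S\rangle\otimes\phi_\alpha\otimes|S'\rangle$. It is obtained from $\sH^+$ by exchanging finitely many modes. So the map $\cW\to\sH/\sH^+_{S,S'}$ has index zero. If $w\neq0$ lies in its kernel, choose $f$ with $(w,f)=1$. Then
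\[
N_{S,S'}=\cV(\chi[w]\chi[f]\Xi)+\cV(\chi[f]\chi[w]\Xi)=0 .
\]
For $N_{S,S'}\neq0$ the map is therefore bijective, and
\begin{equation}\label{split}
\sH(a)=W\oplus\sH^+(a).
\end{equation}
Elements of $W$ kill both boundary states. Hence $W$ is isotropic in $\sH(a)$, and
\begin{equation}\label{ann}
\langle\chi[w]v\rangle=0\qquad\text{for } w\in W,\ v\in\mathcal F(a).
\end{equation}
By \eqref{split}, this property determines the functional $\langle\cdot\rangle$ up to a factor, and $W^\perp=W$.

In Laplace variables $\sH^+(a)=x^{-1}\C[[x^{-1}]]^2$. Since $W$ is stable under $x$, \eqref{split} gives $W=g\,\C[x]^2$ with a unique $g=1+O(x^{-1})$. The reflection formula for $\Gamma$ gives
\begin{equation}\label{form}
(f,\bar f)=\frac{\sin\pi a}\pi\,[x^{-1}]\big(f^1(x)\bar f^2(-x)-f^2(x)\bar f^1(-x)\big),
\end{equation}
where $[x^{-1}]$ extracts a coefficient. The conditions $(x^kw_i,w_j)=0$ for $k\ge0$ now say that $g(x)^T\varepsilon\,g(-x)=\varepsilon$, with $\varepsilon$ the standard antisymmetric matrix. Equivalently,
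\begin{equation}\label{refl}
g(-x)=g(x)/\det g(x).
\end{equation}

\paragraph{The determinant.} It remains to show that $\det g=\rho$, because \eqref{gG} then follows from \eqref{refl}.

For sets $U,U'$ of exponents that differ finitely from $X,X'$, let $\cM(U,U')\subset\cM$ be defined by the same conditions at the ends as $W$. Elements of $\cM$ may have poles of any order at $z=0$, so their jets at the two ends can be prescribed freely. Consequently $\cM(X,X')$ has codimension one in $W$, and it contains $\partial W$. All the $\cM(U,U')$ are thus free $\C[x]$-modules of rank two.

Let $d_{U,U'}(x)$ be the determinant of the Laplace transforms of a basis, including the factors $x^{-a}$ and $x^{a-1}$, with leading coefficient 1. Passing to a submodule of finite codimension multiplies it by the characteristic polynomial of $\partial$ on the quotient. Hence $d_{X,X'}=\det g$. For the same reason, removing $p$ from $U$ multiplies $d$ by $x+p$, and removing $p$ from $U'$ multiplies it by $x-p$.

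Multiplication by $e^{-z}$ maps $\cM(U,U')$ onto $\cM(U+1,U'-1)$ and shifts $x$ to $x+1$. For $d_0=d_{X_0,X_0'}=1+O(x^{-1})$ this gives
\[
\frac{d_0(x+1)}{d_0(x)}=\frac{(x+\frac{1+\kappa}2)(x+\frac{1-\kappa}2)}{(x+\frac{1+\kappa'}2)(x+\frac{1-\kappa'}2)} .
\]
The series $\rho_0=1+O(x^{-1})$ satisfies the same equation, so $d_0=\rho_0$. Reversing the signs of the elements of $D$ and $D'$ then yields
\[
\det g=\rho_0\prod_{p\in D}\frac{x+p}{x-p}\prod_{p\in D'}\frac{x-p}{x+p}=\rho .\qquad\qed
\]

\section{Proof of Proposition \ref{prop:master}}\label{app:master}

Put $s=\sin\pi a$ and $\sigma=\max(\operatorname{Re}a,1-\operatorname{Re}a)<1$.

\paragraph{Analytic properties.} Fix $i$ and write $k=\ell(w_i')$, $F=F_i$. By \eqref{kb} and the definition of $W$, we have $k(z)=\sum_{p\in S}k_pe^{-pz}$ for $\operatorname{Re}z>0$. Splitting the integral \eqref{F} at $z=1$ shows that $F$ is meromorphic, with at most simple poles at $-p$, $p\in S$, and residues $k_p$. It also shows that $F=O(e^{C|x|})$ at a fixed distance from these points. Rotating the ray of integration, Watson's lemma gives
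\begin{equation}\label{Fas}
F_i(x)\simeq c_1x^{1-a}g_{1i}(x)+c_2x^ag_{2i}(x),\qquad|\arg x|\le\pi-\epsilon .
\end{equation}

\paragraph{A reflection identity.} Continue $k$ to the strip $|\operatorname{Im}z|<2\pi$ cut along $(-\infty,0]$. For large $\operatorname{Re}x$ put
\[
C(x)=\frac1{2\pi\ii}\int e^{xz}k(z)\,dz,
\]
the integral being taken over a Hankel loop around the cut. By Hankel's formula, a term $z^r$ of $k$ contributes to $C$ exactly $-\sin(\pi r)/\pi$ times its contribution to $F$. Hence
\[
C(x)\simeq-\frac s\pi\big(c_1x^{1-a}g_{1i}(-x)+c_2x^ag_{2i}(-x)\big).
\]
By \eqref{gG}, the two sides of
\begin{equation}\label{CF}
\rho(x)C(x)=-\frac s\pi F(x)
\end{equation}
have the same asymptotic series. We show that they are equal.

Consider the functions $x^n\int_0^\infty e^{-xz}f(z)\,dz$, where $f$ is real-analytic on $(0,\infty)$, is exponentially bounded at infinity, and near $0$ is a finite sum of terms $z^r\times(\text{convergent power series})$ with $\operatorname{Re}r>-1$. These functions form an algebra. Indeed, the convolution $z\int_0^1f_1(zt)f_2(z-zt)\,dt$ has the same three properties. An element of the algebra with zero asymptotic series is zero, since $f$ then vanishes near $0$ and hence everywhere. The algebra contains $F$, and it contains $C$, which is the finite-part Laplace transform of the jump of $k$ across the cut. It also contains rational functions and, by Euler's beta integral, the ratios $\Gamma(x+b)/\Gamma(x+b')$. So it contains $\rho$, and \eqref{CF} follows.

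\paragraph{Residue conditions.} Fix $p\in S$ and put
\[
I(x)=\frac1{2\pi\ii}\int_{1-\ii\pi}^{1+\ii\pi}e^{xz}k(z)\,dz,\qquad
J(x)=\frac1{2\pi\ii}\int_{-\infty-\ii\pi}^{1-\ii\pi}e^{xz}k(z)\,dz .
\]
The function $I$ is entire, and $I(p)=k_p$. On the line $\operatorname{Im}z=-\pi$ we have $k(z+2\pi\ii)=e^{-2\pi\ii p}k(z)$. Deforming the Hankel loop therefore gives
\[
I=C+(e^{2\pi\ii(x-p)}-1)J .
\]
The expansion of $k$ at $-\infty$ shows that $J$ is meromorphic with at most simple poles in $-X'$. These points are zeros of $T_{S'}$, and $T_S(p)\neq0$. So $\rho J$ is regular at $p$, and \eqref{CF} gives $\rho(p)k_p=-\frac s\pi F(p)$. In other words, both functions $f(x)=F_i(-x)$ satisfy
\begin{equation}\label{RH}
\rho(p)\res_{x=p}f=\frac s\pi\,f(-p),\qquad p\in S .
\end{equation}

\paragraph{Existence and uniqueness.} Suppose that $f$ and $\bar f$ have at most simple poles, all in $S$, and satisfy \eqref{RH}. Then $f(x)\bar f(-x)-f(-x)\bar f(x)$ is odd and entire. In the cases below it has exponential type and is polynomially bounded on the four diagonals. By the Phragm\'en--Lindel\"of theorem it is then a polynomial. For the pair $F_1(-x),F_2(-x)$, formulas \eqref{Fas} and \eqref{gG} identify this polynomial:
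\begin{equation}\label{Wr}
F_1(x)F_2(-x)-F_2(x)F_1(-x)=2c_1c_2\,x\cos\pi a .
\end{equation}

Let $R\in\ell^2(S)$ solve the homogeneous system \eqref{master}. Then $f=\sum R_p/(x-p)$ satisfies \eqref{RH} and is bounded away from its poles. The expressions $f(x)F_i(x)-f(-x)F_i(-x)$ are odd polynomials of size $O(|x|^\sigma)$, so they vanish. By \eqref{Wr}, $f=0$. This proves uniqueness.

For existence, put
\[
\varphi(x)=\frac{F_2(-x)F_1(-y)-F_1(-x)F_2(-y)}{c_1c_2\cos\pi a\;(x^2-y^2)} .
\]
This function satisfies \eqref{RH} and is regular at $x=y$. By \eqref{Wr} it has residue 1 at $x=-y$. Its residues $\varphi_p$ at $p\in S$ are $O(|p|^{\sigma-2})$, by \eqref{RH} and \eqref{Fas}. The difference
\[
\varphi(x)-\frac1{x+y}-\sum_{p\in S}\frac{\varphi_p}{x-p}
\]
is entire of exponential type and tends to zero on the diagonals, so it vanishes. Condition \eqref{RH} for $\varphi$ is now exactly \eqref{master} for $R_p=\ii\pi\varphi_p/(2s)$. This proves \eqref{Phisol}.

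\paragraph{Asymptotics.} For $b=a$ and $b=1-a$,
\[
H_\lambda\big[x^bF_i(-x)\big]=x^b\left(\frac{e^{\ii\pi b}\mathfrak a+e^{-\ii\pi b}}{1+\mathfrak a}\,F_i(x)-\rho(x)F_i(-x)\right).
\]
In closed sectors of the lower or upper half-plane, the fraction equals $e^{\ii\pi b}$ or $e^{-\ii\pi b}$ respectively, up to exponentially small terms. Insert \eqref{Fas} with $-x=e^{\pm\ii\pi}x$ and use \eqref{gG}. One of the two series cancels, and in both half-planes
\begin{align*}
H_\lambda\big[x^aF_i(-x)\big]&\simeq2c_1\cos\pi a\,\sqrt{\rho(x)}\;x\,G_{1i}(x),\\
H_\mu\big[y^{1-a}F_i(-y)\big]&\simeq-2c_2\cos\pi a\,\sqrt{\rho(y)}\;y\,G_{2i}(y).
\end{align*}
By \eqref{RH} the poles near the positive axis cancel at large argument. The Phragm\'en--Lindel\"of theorem then extends these expansions across that axis.

The factor $x^2-y^2$ commutes with $H_\lambda$ and $H_\mu$. So the first term in the bracket of \eqref{Phisol} contributes
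\[
4\cos\pi a\,\sqrt{\rho(x)\rho(y)}\;\frac{xyK(x,y)}{x^2-y^2}.
\]
For the second term we have exactly
\[
H_\lambda H_\mu\,\frac{x-y}{x+y}=\big(1+\rho(x)\rho(y)\big)\frac{x-y}{x+y}-\big(\rho(x)+\rho(y)\big)\frac{x+y}{x-y}.
\]
Adding the two contributions and substituting $\rho=e^{2\theta}$ gives \eqref{omegaCD}.\qed

\section{Proof of Proposition \ref{prop:explicit}}\label{app:explicit}

Let $W_0=g_0\C[x]^2$ be the space $W$ for the ground states. It contains $w_1^0=\partial^{-1}\cD_ah$ and $w_2^0=h-w_1^0=\partial^{-1}\cD_{1-a}h$. By \eqref{ladder},
\[
w_1^0=\partial^{-1}(h_{a-1},\,-B_{1-a}h_{2-a}),\qquad w_2^0=\partial^{-1}(-B_ah_{a+1},\,h_{-a}).
\]
Termwise integration of \eqref{hb} with the beta integral shows that the Laplace transform of $h_b$ is $x^{-b}\sqrt{\rho_0}\,\Psi_b$. So $w_1^0,w_2^0$ have the normalisation of Lemma~\ref{lem:G}, and \eqref{G0} follows.

For excited states put $\Pi(x)=\prod_{p\in D}(x-p)\prod_{p\in D'}(x+p)$, which has degree $2d$. Then $\rho/\rho_0=\Pi(-x)/\Pi(x)$. The operator $\Pi(\partial)$ removes the exponents in $X\setminus X_0$ and $X'\setminus X_0'$, so $\Pi W\subset W_0\cap W$. Therefore $\Pi g_0^{-1}g$ is a monic matrix polynomial of degree $2d$. By \eqref{gG} it is even. We call it $M(x^2)$, and \eqref{Gexc} follows.

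An element of $W_0$ lies in $W$ exactly when the exponents in $D$ and $D'$ are absent from its expansions. The operator $\cD_b$ maps $k_b$ to a multiple of $k_{b-1}$. Comparing leading terms at $+\infty$ gives
\[
\cD_bk_b=\frac{(1-b+\kappa_+)(1-b+\kappa_-)}{2(2b-1)}\,k_{b-1}.
\]
Euler's transformation gives $k_a=k_{1-a}$. Hence, for $p=\frac{1+\kappa}2+n$, the coefficients of $e^{-pz}$ in $\partial w_1^0,\partial w_2^0$ form a nonzero multiple of the row $r_p$. The other three families of exponents follow from the symmetries $\kappa\to-\kappa$ and $(z,\kappa,\kappa')\to(-z,\kappa',\kappa)$ of \eqref{ode}. Thus a column $g_0m(x^2)$, with $m$ polynomial, lies in $W$ if and only if $r_pm(p^2)=0$ for all $p\in D\cup D'$. In particular $M$ satisfies these conditions.

To prove uniqueness, suppose that a column $m$ of degree less than $d$ satisfies them. Then $g^{-1}g_0m=\Pi M^{-1}m$ is a polynomial. The function $M(x^2)^{-1}m(x^2)$ is even, so its poles are common zeros of $\Pi(x)$ and $\Pi(-x)$. There are none, because $D\cap D'=\emptyset$. This function also vanishes at infinity, so $m=0$.\qed

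\section{Proof of Theorem \ref{main}}\label{app:main}

Put $\psi(x)=\sum_n\psi_nx^{-n-1}$, $\psi^*(x)=\sum_n\psi^*_nx^{-n-1}$ and $\cE(x)=e^{\Theta(x)}E(x)$. We use the standard bosonisation formulas \cite{MJD}:
\begin{gather*}
\psi^*(x)\psi_0\phi_\alpha=\cE(x)\phi_\alpha,\qquad \psi(x)\psi_0^*\phi_\alpha=\cE(x)^{-1}\phi_\alpha,\\
\psi^*(x)\psi(y)\phi_\alpha=\frac{\cE(x)\cE(y)^{-1}}{y-x}\,\phi_\alpha\qquad(|y|>|x|).
\end{gather*}
For $v\in\mathcal F(a)$ define $\mathbf b_v\in\sH(a)$ by $(f,\mathbf b_v)=\langle\chi[f]v\rangle$. By \eqref{ann}, $\mathbf b_v\in W^\perp=W$. In Laplace variables, \eqref{form} gives
\begin{equation}\label{bv}
\mathbf b_v=\Big(\langle\psi^*(x)v\rangle,\ \frac\pi{\sin\pi a}\langle\psi(-x)v\rangle\Big).
\end{equation}

\paragraph{Two fermions.} For $v=\psi_n\phi_\alpha$ with $n\ge0$, the polynomial part of $\mathbf b_v$ is $(x^n,0)$. So $\mathbf b_v$ is the first column of $g(x)[g(x)^{-1}x^n]_+$, where $[\cdot]_+$ denotes the polynomial part. Since
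\[
\sum_{n\ge0}y^{-n-1}[g(x)^{-1}x^n]_+=\frac{g(y)^{-1}}{y-x},
\]
we obtain
\begin{equation}\label{twopt}
\big\langle\cE(x)\cE(y)^{-1}\phi_\alpha\big\rangle=\big(g(x)g(y)^{-1}\big)_{11}=e^{\theta(x)-\theta(y)}K(x,y).
\end{equation}

For odd $k$, the space $W$ is stable under $\partial^k$. So the functional $v\mapsto\langle P_kv\rangle$ also satisfies \eqref{ann} and is a multiple of $\langle\cdot\rangle$. Set $y=\infty$ in \eqref{twopt} and compare the odd parts of the logarithms. This identifies the multiples:
\begin{equation}\label{eig}
\langle\Theta(x)v\rangle=\theta(x)\langle v\rangle .
\end{equation}
Thus $\boldsymbol\tau^*$ acts as $\rho$, and \eqref{twopt} reduces to \eqref{Kexp}. Comparing \eqref{Omega} with \eqref{omegaCD}, we get
\begin{equation}\label{Om=om}
\langle\Omega_{i,j}\phi_\alpha\rangle=\omega_{i,j}.
\end{equation}

\paragraph{Many fermions.} We adapt the usual argument that a tau function of the nonlinear Schr\"odinger hierarchy solves KP. The space $W$ is isotropic and stable under $x$. By \eqref{form} and \eqref{bv}, for all $v,v'$ the series
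\begin{equation}\label{poly}
\langle\psi^*(x)v\rangle\langle\psi(x)v'\rangle-\langle\psi(-x)v\rangle\langle\psi^*(-x)v'\rangle
\end{equation}
is a polynomial in $x$. Introduce formal variables $t=(t_1,t_2,\dots)$ and put
\[
\mathcal T(t)=\exp\sum_nt_n\frac{P_{2n}}2,\qquad \xi(t)=\sum_nt_nx^{2n},\qquad\tau(t)=\langle\mathcal T(t)\phi_\alpha\rangle .
\]
Then $\psi^*(\pm x)\mathcal T=e^{-\xi/2}\mathcal T\psi^*(\pm x)$ and $\psi(\pm x)\mathcal T=e^{\xi/2}\mathcal T\psi(\pm x)$.

Take $v=\mathcal T(t)\psi_0\phi_\alpha$ and $v'=\mathcal T(t')\psi_0^*\phi_\alpha$. Multiply \eqref{poly} by $e^{\xi(t'-t)/2}$. Each coefficient in $t,t'$ is still a polynomial in $x$. In the second term the exponentials cancel. That term is then $O(x^{-4})$, because $\psi_0^2=\psi_0^{*2}=0$. In the first term the factors $e^{\pm\Theta}$ cancel by \eqref{eig}. The coefficient of $x^{-2}$ therefore gives, with $\zeta=x^2$ and $[\zeta^{-1}]=(\zeta^{-n}/n)_{n\ge1}$,
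\[
\res_\zeta\;e^{\sum_n(t_n'-t_n)\zeta^n}\,\tau\big(t+[\zeta^{-1}]\big)\,\tau\big(t'-[\zeta^{-1}]\big)\,d\zeta=0 .
\]
This is the KP bilinear identity.

By the Cauchy identity, the coefficients of $\tau$ in the Schur basis are $\langle\mathsf s_Y\phi_\alpha\rangle$, and $\tau(0)=1$. The Schur coefficients $\pi_Y$ of any KP tau function with $\pi_\emptyset=1$ satisfy
\[
\pi_{(m_1\dots m_r|n_1\dots n_r)}=\det\big(\pi_{(m_k|n_l)}\big),
\]
as a consequence of the Pl\"ucker relations \cite{MJD,EH}. The Schur functions themselves satisfy the same relation, which is Giambelli's identity \cite{Mac}. Hence
\begin{equation}\label{Giam}
\big\langle\det(\mathsf s_{(m_k|n_l)})\,\phi_\alpha\big\rangle=\det\big\langle\mathsf s_{(m_k|n_l)}\phi_\alpha\big\rangle .
\end{equation}

\paragraph{Proof of (i) and (ii).} By \eqref{hook}, $\Omega$ is the sum of a matrix of hook Schur functions, with rescaled rows and columns, and a matrix of polynomials in the odd $P_k$. Expand $\det(\Omega_{i_k,j_l})$ in products of complementary minors of these two matrices. Apply \eqref{Giam} to the minors of the first and \eqref{eig} to those of the second, and sum the expansion again. With \eqref{Om=om} this gives \eqref{conj}, proving (ii).

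In the same expansion, the part of highest degree in the even $P_k$ is a nonzero multiple of $\mathsf s_Y$. Here $Y$ has arms $(i_k-1)/2$ and legs $(j_l-1)/2$. The $\mathsf s_Y$ form a basis of $\C[P_2,P_4,\dots]$, so (i) follows by triangularity.

\paragraph{Proof of (iii).} Let $|S\rangle$ have level $n$. The modes $\chi[u^p]$ and $p^{-1}\chi[u^{-p}]$, $p\in\frac{1+\kappa}2+\Z$, are ordinary charged fermions. The vector $|S\rangle$ is a Schur function in their current modes $J_{-k}$, so it contains $J_{-1}^n$ with a nonzero coefficient. On any fixed level, $L_{-k}=\pm\frac\kappa2J_{-k}+O(1)$ as $\kappa\to\infty$. Hence the coefficient of $L_{-1}^n$ in the Virasoro expansion of $|S\rangle$ is a nonzero rational function of $\kappa$. The same holds for $|S'\rangle$, of level $n'$.

By the Ward identities, the matrix element of $\phi_\alpha$ between two ordered Virasoro monomials of lengths $k$ and $l$ is a polynomial in $\Delta_\alpha$ of degree exactly $k+l$. Only $L_{-1}^n$ and $L_{-1}^{n'}$ contribute to the degree $n+n'$. So $N_{S,S'}$ is a nonzero rational function of the parameters, and there are countably many pairs $S,S'$.

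Finally, suppose that all $N_{S,S'}$ are nonzero. The difference of two solutions of \eqref{conj} has zero matrix elements between all boundary states. Vectors with this property form a Virasoro submodule of $V_\alpha$. This follows from the Ward identities, since elements of $\cA$ approximate any $z^{n+1}$ to arbitrary order at $z=0$. The submodule does not contain $\phi_\alpha$, and $V_\alpha$ is irreducible. So the submodule is zero.\qed

\end{document}
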